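\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Pn}{\ensuremath{\mathbb{P}_n}}
\newcommand{\ab}{\bar\alpha}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\hn}{\hat\nu}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\bf On the fine structure of the multi-component pomeron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the regge poles \Pn\ which replace the BFKL cut when the QCD coupling runs. For the full nonlocal kernel, with next-to-leading corrections and a wide class of infrared modifications, we prove that $j_n(t)=1+\omega_0/(n+\kappa\ln n+C(t)+o(1))$ at large $n$. The logarithm is missing from the formula $A/(n+B)$ in current use. Its coefficient is found in closed form and depends neither on the renormalization scheme nor on the infrared region; $\kappa\simeq-0.18$ for three flavours. We also prove that at fixed virtuality all high states have the same wave function, up to a factor $1/n$. This fixes the $n$-dependence of their slopes and of their soft multipomeron vertices. The assumptions are verified for the forward kernel with a cutoff, and for the kernel with massive gluons at every $t\le0$.
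\end{abstract}

\newpage
\section*{Introduction}

At fixed coupling the BFKL pomeron \cite{bfkl} is a cut in the $j$-plane. Lipatov \cite{lip} showed that asymptotic freedom, together with a boundary condition at small transverse momenta, turns it into a sequence of poles \Pn\ with $\omega_n=j_n-1\sim1/n$; see also \cite{hkk,nzz}.

Kancheli \cite{kan} proposed to build the regge description of both soft and hard processes on this sequence. In the diffusion approximation, with a wall in place of confinement, he found trajectories $\omega_n\simeq\omega_0/(n+C(t))$ and slopes $\alpha'_n\sim n^{-2}$, and estimated the triple vertices as $(n_1n_2n_3)^{-1/2}$. He expected that higher orders and nonperturbative effects would only readjust the parameters.

The most complete later treatment is that of Kowalski, Lipatov, Ross and their collaborators \cite{ekr,klr,klrs}. They solve the equation with the full kernel semiclassically, and describe the infrared region by a free phase for each level. They find residues falling as $n^{-2}$ \cite{klr}. They derive $\omega_n=A/(n+B)$ in the leading order (LO), and use this form also in the next-to-leading order (NLO), where they evaluate the phase integral numerically \cite{klrs}. Models with a gluon mass or a Wilsonian regulator have been studied numerically \cite{lls,bcv}, in \cite{bcv} including the slopes.

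These works leave open which properties of the sequence hold whatever happens in the infrared. The question resembles that of the Rydberg levels of an atom, where an arbitrary core enters through one quantum defect \cite{seaton}. The standard Bohr--Sommerfeld theorems for nonlocal operators (see \cite{ilr}) do not answer it, because the orbit of every \Pn\ state passes through the soft region, where there is no small parameter.

In this paper we prove, under three conditions on the kernel, that
\[
 \frac{\omega_0}{j_n(t)-1}=n+\kappa\ln n+C(t)+o(1),\qquad n\to\infty ,
\]
with explicit perturbative $\omega_0$ and $\kappa$. No semiclassical approximation and no infrared phase condition are assumed. In QCD $\kappa\ne0$, so the form $A/(n+B)$ fails asymptotically beyond LO. To our knowledge this term has not been identified before, although it is implicit in the numerical phase integrals of \cite{klrs}.\footnote{A logarithmic phase tied to the zero of the LO characteristic function also occurs in the continuum solutions of \cite{abb}, where the kernel is truncated at a fixed renormalization scale and there are no poles.} Section 1 states the result and Sections 2--4 prove it. In Section 5 we check the conditions for definite kernels and evaluate $\kappa$. Section 6 treats the vertices and slopes.

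\section{The \Pn\ states from the full BFKL equation with running $\alpha_s$}

Let $u=\ln k_\perp^2/k_0^2$, $\ab=N_c\alpha_s/\pi$ and $w(u)=1/\ab$. The function $w$ is smooth and positive, and at large $u$
\begin{equation}\label{run}
 w'=b\,(1+b_1/w)+O(u^{-2}),\qquad b>0 ,
\end{equation}
where the expansion may be differentiated. We write the kernel as $W^{-1/2}KW^{-1/2}$, with $W$ the inverse coupling, and its eigenfunctions as $W^{1/2}f_n$. At a fixed $t$ the poles are then given by
\begin{equation}\label{eq}
 Kf_n=\omega_nWf_n,\qquad \la f_n,Wf_n\ra=1 .
\end{equation}

The space of states is $\cH=L^2(0<u<\infty)\oplus\cH'$. The first term holds the azimuthally symmetric states with $k_\perp>k_0$. The second is arbitrary; it holds the soft states and the other conformal spins. The operator $W=w(u)\oplus W'$ is self-adjoint with a positive lower bound, and $K$ is self-adjoint and bounded above. Sums of unbounded operators are form sums.

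We use the spaces $\cH_s$ with norms $\|f\|_s=\|W^sf\|$, and $\cH_\infty=\bigcap_s\cH_s$. For functions on the whole $u$-line, $\|g\|_s=\|\la u\ra^sg\|$, where $\la u\ra=(1+u^2)^{1/2}$. An operator $R$ has \emph{order} $l$ if $\|Rf\|_s\lesssim\|f\|_{s+l}$ for all real $s$. Here and below $\lesssim$ hides a constant independent of the small parameter $\omega$. Let $\theta(u)$ be a smooth step, equal to $0$ for $u\le1$ and to $1$ for $u\ge2$. Multiplication by $\theta$ defines a map $J:L^2(\mathbb R)\to\cH$. We put $\hn=-i\partial_u$.

The characteristic functions $\chi_0(\nu)$ and $\chi_1(\nu)$ are real, even, and analytic near the real axis. We require that $\chi_0$ have a negative derivative with respect to $\nu^2$ and a zero $\nu_0>0$. This holds for
\[
 \chi_0(\nu)=2\psi(1)-2\,\mathrm{Re}\,\psi(\tfrac12+i\nu)
\]
and for its diffusion approximation. The conditions on $K$ are as follows.

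\medskip
\noindent{\bf (A)} \emph{Perturbation theory holds at large virtuality.} For each $\eta\in C_0^\infty(\mathbb R)$, the operator $J_\eta=J\eta(\hn)$ maps $L^2$ into the domain of $K$, and
\[
 KJ_\eta-J\big[\chi_0(\hn)+\ab\,\chi_1(\hn)\big]\eta(\hn)\quad\text{has order }-2 .
\]
This leaves room for higher orders, power corrections and soft interactions of any strength.

\smallskip
\noindent{\bf (B)} \emph{No other continuum reaches $j=1$.} There are $\gamma>0$, a real $\eta_0\in C_0^\infty(\mathbb R)$ and a compact self-adjoint $T$ such that
\[
 K\le-\gamma+J\eta_0(\hn)J^*+T .
\]

\noindent{\bf (C)} \emph{Long jumps in virtuality are suppressed.} The group $e^{i\tau W}$ preserves the form domain of $K$, and $e^{i\tau W}Ke^{-i\tau W}$ is infinitely differentiable in $\tau$ in the norm of bounded forms on this domain.

\medskip
Define
\begin{gather}
 \omega_0=\frac1{\pi b}\int_0^{\nu_0}\chi_0\,d\nu,\qquad
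 \kappa=\frac1{\pi b}\Big(b_1\nu_0+\frac{\chi_1(\nu_0)}{\chi_0'(\nu_0)}\Big),\label{kappa}\\
 \vartheta(u)=\frac{\nu_0}{b}\,w(u)-\pi\kappa\ln w(u).\nonumber
\end{gather}

\noindent\emph{Our result is the following. Under (A)--(C) the positive spectrum of \eqref{eq} is an infinite sequence of eigenvalues $\omega_1\ge\omega_2\ge\dots\to0$, counted with multiplicity. They are simple for large $n$, and there is a constant $C$ such that}
\begin{equation}\label{main}
 \frac{\omega_0}{\omega_n}=n+\kappa\ln n+C+o(1).
\end{equation}
\emph{With a suitable choice of the phases of $f_n$,}
\begin{equation}\label{wave}
 n f_n\to\sqrt{\omega_0}\;\Phi\quad\text{in }\cH_{-3/4}.
\end{equation}
\emph{The limit solves $K\Phi=0$, and for some real $\delta$}
\begin{equation}\label{Phi}
 \Phi-\Big(\frac{2}{\pi|\chi_0'(\nu_0)|}\Big)^{1/2}J\sin(\delta-\vartheta)\ \in\ \cH .
\end{equation}

\section{Reduction to a quantum-mechanical problem}

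Put $H_\omega=\omega W-K$ for small $\omega\ge0$. In this section we replace $H_\omega f=v$ by a Schr\"odinger equation, with an error of order $-2$. An approximate reduction of this kind underlies \cite{klr,klrs}.

\medskip
\noindent\emph{An auxiliary resolvent.} After decreasing $\gamma$ we may take $T$ of finite rank, built from vectors in $\cH_\infty$. Let $D=J\eta_0(\hn)J^*+T$. Fix $Z>\chi_0(0)+1+2\|D\|^2/\gamma$ and a smooth $\zeta$ with $0\le\zeta\le1$, $\zeta(x)=1$ for $x\le Z$ and $\zeta(x)=0$ for $x\ge2Z$. Put $D_\omega=\zeta(\omega W)D\zeta(\omega W)$. Since
\[
 \la f,(D-D_\omega)f\ra\le2\|D\|\,\|f\|\,\|(1-\zeta(\omega W))f\|
 \le\tfrac\gamma2\|f\|^2+\omega\la f,Wf\ra ,
\]
condition (B) gives $H_\omega+D_\omega\ge\gamma/2$. Let $G_\omega=(H_\omega+D_\omega)^{-1}$.

For $\omega>0$ the operator $D_\omega$ is compact. So $H_\omega$ is invertible unless $\omega$ is an eigenvalue, and it can be nonpositive only on subspaces of finite dimension. It is nonpositive on the span of the $f_n$ with $\omega_n\ge\omega$, so these are finite in number.

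The two bounds $H_\omega+D_\omega\ge\gamma/2$ and $H_\omega+D_\omega\ge-K-\|D\|$ show that $G_\omega$ is uniformly bounded from the dual of the form domain of $K$ into that domain. By (C) and the resolvent expansion, each $\tau$-derivative of $e^{i\tau W}G_\omega e^{-i\tau W}$ at $\tau=0$ is then uniformly bounded. These derivatives are the multiple commutators of $G_\omega$ with $W$. Hence $G_\omega$ is uniformly bounded on $\cH_s$ for $s=0,1,2,\dots$, and by duality and interpolation it has order $0$. The identity
\[
 G_\omega-G_0=-G_\omega(\omega W+D_\omega-D)G_0\quad\text{on }\cH_\infty
\]
shows that $G_\omega\to G_0$ strongly on every $\cH_s$.

For $f,v\in\cH$, the equation $H_\omega f=v$ is equivalent to
\begin{equation}\label{int}
 f=G_\omega(D_\omega f+v).
\end{equation}
For a non-normalizable $f\in\cH_s$, such as $\Phi$, we take \eqref{int} as its meaning.

\medskip
\noindent\emph{Symbols.} Write $\sigma\in S^l$ if $|\partial_u^m\partial_\nu^{m'}\sigma(u,\nu)|\lesssim\la u\ra^{l-m}$ for all $m,m'$. We use the following standard facts \cite{hor}. The Weyl operator $\Op(\sigma)$ has order $l$. The product $\Op(\sigma)\Op(\tilde\sigma)$ has the symbol $\sigma\tilde\sigma+\frac1{2i}\{\sigma,\tilde\sigma\}+\dots$; each further term of this asymptotic series is one order lower, and all terms are supported where both symbols are. Finally, let $\sigma\in S^0$ have bounded support in $\nu$, let $h(u)\in S^l$, and let $\varphi(u)$ be real with $\varphi'\in S^0$. Then
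\begin{equation}\label{wkb}
 \Op(\sigma)\,he^{i\varphi}=e^{i\varphi}\Big[\sigma h-i\sigma_\nu h'-\frac i2\frac{d\sigma_\nu}{du}\,h+O(\la u\ra^{l-2})\Big],
\end{equation}
where $\sigma$ and $\sigma_\nu=\partial_\nu\sigma$ are taken at $\nu=\varphi'(u)$. All bounds involve finitely many of the constants in the symbol estimates.

\medskip
\noindent\emph{The potential.} Choose $N>\nu_0$ with $\mathrm{supp}\,\eta_0\subset(-N,N)$. Write $\chi_i(\nu)=\tilde\chi_i(\nu^2)$. Continue $\tilde\chi_i$ smoothly to negative arguments so that $\tilde\chi_0'<0$, and so that below $-1$ the function $\tilde\chi_0$ is linear and $\tilde\chi_1=0$. For $u\ge U$, with $U$ large and fixed, the equation
\begin{equation}\label{Q}
 \tilde\chi_0(Q)+\ab\,\tilde\chi_1(Q)=\omega w
\end{equation}
has a unique root $Q=Q_\omega(u)<N^2$. For $|\nu|\le N+1$ we can then factorize
\begin{equation}\label{fact}
 p\equiv\omega w-\chi_0(\nu)-\ab\chi_1(\nu)=a^2\ell,\qquad \ell=\nu^2-Q .
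\end{equation}
Here $a^2>0$ is the mean value of $-\tilde\chi_0'-\ab\tilde\chi_1'$ between $Q$ and $\nu^2$. We continue $Q$ smoothly to zero on the left of $U$ and put
\[
 L=-\partial_u^2-Q_\omega(u).
\]

Take $\eta_1=1$ on $[-N,N]$ with support in $|\nu|<N+1$. From now on fix also a real $\eta\in C_0^\infty$ equal to $1$ on $[-N-2,N+2]$. Let
\[
 \epsilon(u,\nu)=\theta(u-U)\,\eta_1(\nu)\,\zeta(\omega w/2).
\]
The functions $\omega w$ and $Q$ obey the $S^1$ estimates. On the support of $\epsilon$ they obey the $S^0$ estimates, and so do $a$ and $1/a$. Define
\[
 A=\Op(\epsilon a)J_\eta^*,\qquad B=J_\eta\,\Op(\epsilon/a+\beta),
\]
with $\beta\in S^{-1}$ to be chosen. By (A), the operator $H_\omega B-A^*L$ equals, up to order $-2$, $J$ times the operator with symbol
\[
 p\beta+\frac1{2i}\big(\{p,\epsilon/a\}-\{\epsilon a,\ell\}\big).
\]
The terms of order $0$ have cancelled by \eqref{fact}. Since $\{a^2\ell,1/a\}=\{a,\ell\}$, the brackets also cancel wherever $\epsilon$ is constant. For $u>U+2$ they therefore survive only at $|\nu|\ge N$ or $\omega w\ge2Z$, where $p$ has a positive lower bound. We choose $\beta$, supported there, to cancel them at large $u$. Thus
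\begin{equation}\label{inter}
 H_\omega B=A^*L+R,\qquad R\text{ of order }-2 .
\end{equation}
On the support of $\eta_0(\nu)\zeta(\omega w)$ and at large $u$ we have $\epsilon=1$ and $\beta=0$. As $\{1/a,a\}=0$, the operator $D_\omega(1-BA)$ has order $-2$ as well.

Now let $H_\omega f=v$ with $f,v\in\cH$, and put $g=Af$. The adjoint of \eqref{inter} gives $Lg=B^*v-R^*f$, while \eqref{inter} itself gives
\[
 f-Bg=G_\omega\big[v-A^*Lg-Rg+D_\omega(1-BA)f\big].
\]
Consequently, for every $s$,
\begin{equation}\label{red}
 \|Lg\|_{s+2}+\|f-Bg\|_{s+2}\lesssim\|f\|_s+\|v\|_{s+2}.
\end{equation}

\section{The wave functions and their phase}

Let $\omega>0$. By \eqref{Q}, $Q$ has one zero $u_c$ in $u\ge U$, of size $1/\omega$. The ratio $Q/(1-u/u_c)$ lies between two positive constants, and $|Q^{(m)}|\lesssim u^{-m}(1+\omega u)$. We use Langer's variable \cite{olv}, defined by $\xi\xi'^2=-Q$, $\xi(u_c)=0$, $\xi'>0$, and put
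\[
 F=\xi'^{-1/2}\mathrm{Ai}(\xi),\qquad \tilde F=\pi\,\xi'^{-1/2}\mathrm{Bi}(\xi).
\]
These functions have unit Wronskian. They are exact solutions of $(L+V)F=0$ on $u\ge U$, where $V=\xi'^{1/2}(\xi'^{-1/2})''$.

We have $|V|\lesssim u^{-2}$. For $u_c/2\le u\le2u_c$ this holds because $Q$ is a uniformly smooth function of $u/u_c$ with a nondegenerate zero. Elsewhere it follows from $\xi'=|Q/\xi|^{1/2}$, since there $|\xi|^{3/2}\gtrsim u|Q|^{1/2}$ and $|Q^{(m)}/Q|\lesssim u^{-m}$.

The usual bounds on Airy functions give, with $\xi_+=\max(\xi,0)$,
\begin{equation}\label{airy}
 |F|\lesssim|Q|^{-1/4}e^{-\frac23\xi_+^{3/2}},\qquad
 |\tilde F|\lesssim|Q|^{-1/4}e^{\frac23\xi_+^{3/2}} .
\end{equation}
For $u\le(1-\varepsilon)u_c$, with any fixed $\varepsilon>0$,
\begin{equation}\label{osc}
 F=\pi^{-1/2}Q^{-1/4}\sin\big(I_\omega+\tfrac\pi4\big)+O(\omega),\qquad
 I_\omega(u)=\int_u^{u_c}\!\sqrt Q\,du' .
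\end{equation}

\medskip
\noindent\emph{The form of an arbitrary solution.} Let $H_\omega f=v$ with $f\in\cH$, and put $\mu=\|f\|_{-3/4}+\|v\|_{5/4}$. By \eqref{red}, $g=Af$ obeys $(L+V)g=\varrho$ on $u\ge U$ with $\|\varrho\|_{5/4}\lesssim\mu$. A particular solution is
\[
 g_1(u)=\int_U^\infty\big[F(u_>)\tilde F(u_<)-\mathbf 1_{u'<u_c}F(u)\tilde F(u')\big]\varrho(u')\,du' ,
\]
where $u_>$ and $u_<$ are the larger and the smaller of $u,u'$. The bracket vanishes for $u'<\min(u,u_c)$, and by \eqref{airy} it is $O(|Q(u)Q(u')|^{-1/4})$. The Schwarz inequality gives
\[
 |g_1(u)|\lesssim\mu\,|Q(u)|^{-1/4}\min(u,u_c)^{-3/4}.
\]
The difference $g-g_1$ solves the homogeneous equation and does not grow exponentially, so it equals $\lambda F$. Comparing norms on $[U,U+1]$ we get $|\lambda|\lesssim\mu$.

Extend $F$ by zero to $u<U$. The symbol of $B$ is supported in $U+1\le u\le cu_c$ for a constant $c$. So $\|Bh\|_s\lesssim\omega^{-s}\|h\|_0$ for $s\ge0$, and on functions vanishing in $[U,2cu_c]$ the operator $B$ has arbitrarily negative order. The $L^2$ norm of $g_1$ on that interval is $O(\mu)$. Together with \eqref{red} this gives
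\begin{equation}\label{dec}
 f=\lambda BF+\rho,\qquad |\lambda|\lesssim\mu,\qquad
 \|\rho\|_s\lesssim\mu\,\omega^{-s}\quad(0\le s\le1).
\end{equation}

To find $BF$, apply \eqref{wkb} to \eqref{osc}, cut off smoothly to $\varepsilon<u/u_c<1-\varepsilon$. At $\nu=\sqrt Q$ we have $a^2=|\chi_0'(\nu)|/2\nu+O(1/u)$, so the result is, to leading order,
\[
 y_\omega=\Big(\frac2{\pi|\chi_0'(\sqrt Q)|}\Big)^{1/2}\sin\big(I_\omega+\tfrac\pi4\big)\,\mathbf 1_{U<u<u_c}.
\]
By \eqref{airy}, the omitted parts of $F$ and $y_\omega$ have $\|\cdot\|_s^2\lesssim(\sqrt\varepsilon+o(1))\,\omega^{-2s-1}$. Let $\omega\to0$ and then $\varepsilon\to0$. For $0\le s\le1$ we obtain
\begin{equation}\label{norm}
 \omega^{s+1/2}\|f-\lambda y_\omega\|_s=o(1)\,\mu,\qquad
 \omega^{2s+1}\|y_\omega\|_s^2\to\frac1{\pi b}\int_0^{\nu_0}\chi_0^{2s}\,d\nu .
\end{equation}
In the last limit $\sin^2$ averages to $1/2$, and $b\omega\,du\simeq\chi_0'\,d\nu$. In particular $\omega\|y_\omega\|_{1/2}\to\sqrt{\omega_0}$.

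\medskip
\noindent\emph{The phase.} Put $z=\omega w$ and write $\sqrt{Q}=\nu(z,\ab)$. By \eqref{run},
\[
 I_\omega(U)=\frac1b\int\nu(\omega w,1/w)\,\Big(1-\frac{b_1}w+O(w^{-2})\Big)dw .
\]
Split the integral at a fixed $z_1$ with $0<z_1<\chi_0(0)$. For $z>z_1$ we have $\ab=\omega/z$. Since the zero of $Q$ is simple, this part is $1/\omega$ times a function differentiable at $\omega=0$. It therefore equals $(b\omega)^{-1}\int_{z>z_1}\nu(z,0)\,dz+\mathrm{const}+o(1)$.

For $z<z_1$ equation \eqref{Q} gives, uniformly,
\begin{equation}\label{nuexp}
 \nu(z,\ab)=\nu(z,0)-\ab\,\frac{\chi_1}{\chi_0'}\big(\nu(z,0)\big)+O(\ab^2).
\end{equation}
The first term gives $(b\omega)^{-1}\int_0^{z_1}\nu(z,0)\,dz+\mathrm{const}+o(1)$. The terms $O(w^{-2})$ give $\mathrm{const}+o(1)$, by dominated convergence. The terms in $1/w$ give
\[
 -\frac1b\int_{\omega w(U)}^{z_1}\Big(b_1\nu+\frac{\chi_1(\nu)}{\chi_0'(\nu)}\Big)_{\nu=\nu(z,0)}\frac{dz}z
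 =-\pi\kappa\ln\frac1\omega+\mathrm{const}+o(1),
\]
because $\nu(0,0)=\nu_0$. This is the origin of the logarithm: the NLO terms act as a Coulomb tail over the whole range $1\ll u\ll1/\omega$.

Integration by parts gives $\int_0^{\chi_0(0)}\nu(z,0)\,dz=\pi b\,\omega_0$. Also, by \eqref{run} and \eqref{nuexp},
\begin{equation}\label{thp}
 \vartheta'=\nu_0-\ab\,\frac{\chi_1(\nu_0)}{\chi_0'(\nu_0)}+O(u^{-2})=\sqrt{Q_0}+O(u^{-2}).
\end{equation}
Hence, as $\omega\to0$, locally uniformly in $u$,
\begin{equation}\label{phase}
\begin{gathered}
 I_\omega(u)+\tfrac\pi4-\Theta(\omega)\ \longrightarrow\ -\vartheta(u)+O(1/u),\\
 \Theta(\omega)=\frac{\pi\omega_0}\omega-\pi\kappa\ln\frac1\omega+\Theta_0 .
\end{gathered}
\end{equation}
The constant $\Theta_0$ depends only on $\chi_0$, $\chi_1$ and $w$.

\section{The quantization of the \Pn\ levels}

\noindent\emph{Solutions at $j=1$.} Let $\cN$ be the kernel of $K$ in $\cH$; it need not be trivial. We claim that $\cN\subset\cH_\infty$. At $\omega=0$ the functions $Q_0^{-1/4}\exp(\pm i\int\sqrt{Q_0})$ solve $(L+V)g=0$ with some $V=O(u^{-2})$. If $f\in\cN\cap\cH_s$ with $s\ge0$, then by \eqref{red} $g=Af$ has $\|(L+V)g\|_{s+2}<\infty$. No homogeneous solution is square integrable, so variation of constants from $u=\infty$ gives $g=O(u^{-s-3/2})$. By \eqref{red} again $f\in\cH_{s+1/2}$, and the claim follows by iteration.

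Next let $h(u)\in S^{1/8}$ vanish for $u<0$. By \eqref{thp}, both $\chi_0(\vartheta')+\ab\chi_1(\vartheta')$ and $\vartheta''$ are $O(u^{-2})$. So (A) and \eqref{wkb} give
\begin{equation}\label{free}
 KJ_\eta\,he^{\pm i\vartheta}=\mp i\chi_0'(\nu_0)\,Jh'e^{\pm i\vartheta}+\rho_h ,
\end{equation}
where $\|\rho_h\|_{5/4}$ is bounded by a seminorm of $h$ in $S^{1/8}$. Put
\[
 \phi_\delta=\Big(\frac2{\pi|\chi_0'(\nu_0)|}\Big)^{1/2}J_\eta\,\theta\sin(\delta-\vartheta).
\]
Then $K\phi_\delta\in\cH_{5/4}$, and $\phi_\delta$ differs from the wave in \eqref{Phi} by a vector of $\cH$. Call $\delta$ \emph{allowed} if $K\Phi=0$ has a solution in $\phi_\delta+\cH$.

At most one $\delta$ modulo $\pi$ is allowed. The reason is conservation of flux, used here much as in \cite{ilr}. Two allowed values would give a solution $\Phi\in J_\eta\theta e^{i\vartheta}+\cH$. Put $h_X=\zeta(u/X)-1$, which tends to zero in $S^{1/8}$ as $X\to\infty$, and let $\Phi_X=\Phi+J_\eta h_Xe^{i\vartheta}$. This vector lies in the domain of $K$, and equals $J\zeta(u/X)e^{i\vartheta}$ up to a term bounded in $\cH$. By \eqref{free} and $\|h_X'\|_0\to0$,
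\[
 \la\Phi_X,K\Phi_X\ra=-i\chi_0'(\nu_0)\int(1+h_X)h_X'\,du+o(1)\ \to\ \tfrac i2\chi_0'(\nu_0).
\]
This is impossible, since the left side is real.

\medskip
\noindent\emph{The limit $\omega\to0$.} We use a compactness argument familiar from the limiting absorption principle \cite{agm}. Consider a sequence of solutions $f\in\cH$ of $H_\omega f=v$ with $\omega\to+0$, with $\|f\|_{-3/4}$ bounded, and with $v\to v_*$ in $\cH_{5/4}$. Pass to a subsequence on which $\Theta(\omega)\to\delta$ modulo $2\pi$ and, in \eqref{dec}, $\lambda\to\lambda_*$ and $\rho$ converges weakly in $\cH$.

By \eqref{airy}, $\|F\|_{-5/8}$ is bounded. By \eqref{osc} and \eqref{phase}, $F$ tends locally to $\pi^{-1/2}Q_0^{-1/4}\sin(\delta-\vartheta+O(1/u))$. The symbol of $B$ is bounded in $S^0$ and converges in $S^l$ for every $l>0$. Using \eqref{wkb}, we see that $f$ converges weakly in $\cH_{-5/8}$ to some $f_*\in\lambda_*\phi_\delta+\cH$. The operator $D$ is compact from $\cH_{-5/8}$ to $\cH_{-3/4}$, so \eqref{int} makes the convergence strong in the latter space. With \eqref{norm} we have
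\begin{equation}\label{lim}
\begin{gathered}
 f\to f_*\ \text{ in }\cH_{-3/4},\qquad H_0f_*=v_*,\\
 f_*\in\lambda_*\phi_\delta+\cH,\qquad \omega\|f\|_{1/2}\to|\lambda_*|\sqrt{\omega_0}.
\end{gathered}
\end{equation}
One case will be used repeatedly:
\begin{equation}\label{star}
 \|f\|_{-3/4}=1,\quad v_*=0,\quad f\perp W\cN
 \quad\Longrightarrow\quad \lambda_*\ne0\ \text{ and }\ \delta\text{ is allowed}.
\end{equation}
Indeed $f_*\ne0$, and $f_*\perp W\cN$ because $\cN\subset\cH_\infty$. If $\lambda_*$ were zero, then $f_*\in\cN$ and so $\la f_*,Wf_*\ra=0$.

\medskip
\noindent\emph{Every period of $\Theta$ contains a level.} Fix a value $\delta'$ which is not allowed. Let $\omega_-<\omega_+$ be neighbouring roots of $\Theta\equiv\delta'\pmod\pi$. Suppose that a sequence of such intervals $[\omega_-,\omega_+]$, tending to zero, contains no eigenvalue. On these intervals put
\[
 v=H_0\phi_{\delta'},\qquad f=H_\omega^{-1}v,\qquad M(\omega)=\la v,f\ra .
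\]
Then $M'(\omega)=-\|f\|_{1/2}^2$. Since $v\perp\cN$, we have $f\perp W\cN$.

At the end points $\|f\|_{-3/4}$ is bounded. Otherwise \eqref{star}, applied to $f/\|f\|_{-3/4}$, would make $\delta'$ allowed. For any limit $f_*$, the difference $f_*-\phi_{\delta'}$ solves the homogeneous equation and is a multiple of $\phi_{\delta'}$ modulo $\cH$. The multiple must vanish, so $f_*-\phi_{\delta'}\in\cN$. Thus both $M(\omega_-)$ and $M(\omega_+)$ tend to $\la v,\phi_{\delta'}\ra$.

On the other hand, $\omega\|f\|_{1/2}$ stays away from zero on the intervals. Suppose it tends to zero along a sequence. If $\|f\|_{-3/4}$ is unbounded, a normalized subsequence has $\lambda_*=0$, contrary to \eqref{star}. If it is bounded, then $f_*\in\cH$ by \eqref{lim}, and the solution $\phi_{\delta'}-f_*$ makes $\delta'$ allowed. Therefore
\[
 M(\omega_-)-M(\omega_+)\gtrsim\int_{\omega_-}^{\omega_+}\frac{d\omega}{\omega^2}\to\frac1{\omega_0}.
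\]
This contradiction shows that every such interval close enough to zero contains an eigenvalue.

\medskip
\noindent\emph{It contains only one.} Eigenfunctions with $\omega>0$ are orthogonal to $W\cN$. So \eqref{star} shows that an allowed $\delta$ exists and that
\begin{equation}\label{modpi}
 \Theta(\omega_n)\to\delta\pmod\pi .
\end{equation}
Suppose that infinitely many intervals contain two eigenvalues $\omega,\omega'$, possibly equal. Take eigenfunctions $f,f'$ of unit norm in $\cH_{-3/4}$ with $\la f,Wf'\ra=0$. By \eqref{modpi}, $\Theta(\omega)-\Theta(\omega')\to0$, that is, $\omega-\omega'=o(\omega^2)$. Since $|\partial_\omega I_\omega|\lesssim\omega^{-2}$, we have $I_\omega-I_{\omega'}\to0$ uniformly for $u\le(1-\varepsilon)u_c$. Hence $\omega\|y_\omega-y_{\omega'}\|_{1/2}\to0$. By \eqref{norm} and \eqref{star}, along a subsequence,
\[
 \omega^2\la f,Wf'\ra\to\omega_0\,\bar\lambda_*\lambda_*'\ne0 ,
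\]
which is a contradiction.

It follows that $\Theta(\omega_n)=\delta+\pi(n+n_0)+o(1)$ with a fixed integer $n_0$. Inserting \eqref{phase} we obtain \eqref{main}, with
\begin{equation}\label{C}
 C=n_0+(\delta-\Theta_0)/\pi-\kappa\ln\omega_0 .
\end{equation}
There is only one solution $\Phi\in\phi_\delta+\cH$ orthogonal to $W\cN$. By \eqref{lim} and \eqref{star}, every subsequence of $f_n/\omega_n$ has a further subsequence converging to a phase factor times $\Phi/\sqrt{\omega_0}$. This gives \eqref{wave} and \eqref{Phi}, and completes the proof.

\section{Infrared models and the higher order corrections}

\noindent\emph{A sharp cutoff.} Take $\cH'=0$ and let $K$ be the form $\chi_0(\hn)$ restricted to functions supported in $u>0$. All derivatives of the BFKL function $\chi_0$ are square integrable. So its convolution kernel $\check\chi_0$ satisfies
\begin{equation}\label{mom}
 x^m\check\chi_0(x)\in L^1(\mathbb R),\qquad m=1,2,\dots
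\end{equation}
The commutator $[\chi_0(\hn),\theta]$ has the kernel $\check\chi_0(u-u')(\theta(u')-\theta(u))$. By \eqref{mom} and Schur's test it has arbitrarily negative order, which gives (A) with $\chi_1=0$. The same test, applied to $\check\chi_0(u-u')(e^{i\tau(w(u)-w(u'))}-1)$ and its $\tau$-derivatives, gives (C). Condition (B) holds because $\chi_0\le-1+\eta_0$ for a suitable $\eta_0$, and $(\mathbf 1_{u>0}-\theta)\eta_0(\hn)$ is compact.

The diffusion model with a wall \cite{kan} is covered too. For it (A) is immediate, (B) is proved as above, and (C) follows from $e^{i\tau w}\hn e^{-i\tau w}=\hn-\tau w'$.

In these models take $w=b(u+u_0)$. Then $\Theta_0=\pi/4$ and $K$ does not depend on $u_0$, so $\delta=\nu_0u_0+\mathrm{const}$. By \eqref{C}, $C$ takes every value modulo $1$ as the cutoff is moved. Thus $C$ is not universal.

\medskip
\noindent\emph{Massive gluons at any $t=-q^2\le0$.} This is the LO kernel of \cite{bfkl}, with the running coupling inserted as in \eqref{eq}; compare \cite{lls,bcv}. We set the gluon mass to $1$ and take $W$ to be a smooth positive function of $k^2$ obeying \eqref{run}. The gluons carry the momenta $k_{1,2}=q/2\pm k$, and by signature $\cH$ consists of the even functions in $L^2(d^2k)$. Put $d_i=k_i^2+1$ and $z(k)=\sqrt{d_1/d_2}$, and let $r$ be the distance conjugate to $k$. Then
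\begin{gather*}
 K=2\mathrm K_0(r)-\Omega_q(k)+K_c,\qquad
 \Omega_q=\frac14\sum_{i=1,2}\int_0^1\frac{d_i\,dx}{1+x(1-x)k_i^2},\\
 K_c(k,k')=\frac1{2\pi}\bigg[\frac{(z-z')^2}{zz'\,((k-k')^2+1)}
 -\frac{q^2+1+N_c^{-2}}{\sqrt{d_1d_2d_1'd_2'}}\bigg].
\end{gather*}
The Macdonald function $2\mathrm K_0(r)$ acts as convolution with $1/\pi(k^2+1)$. We define $K$ as the Friedrichs extension from Schwartz functions; the needed upper bound comes with (B) below.

We have $\Omega_q\ge1/2$, and $\Omega_q=\ln k^2+O(k^{-2}\ln k^2)$ at large $k$. Also $z-1=O(\la k\ra^{-1})$ and $\nabla z=O(\la k\ra^{-2})$. Treating separately $|k-k'|$ below and above $\frac12\max(\la k\ra,\la k'\ra)$, we get $|K_c|\lesssim\la k\ra^{-2}\la k'\ra^{-2}$. So $K_c$ is compact and has arbitrarily negative order.

We compare $K$ with the massless forward kernel
\[
 K_{\rm sc}=2\psi(1)-\ln(r^2/4)-\ln k^2 .
\]
On conformal spin $m$ it acts as $2\psi(1)-2\,\mathrm{Re}\,\psi(\frac{|m|+1}2+i\hn)$. For even $m\ne0$ this is at most $4\ln2-4<-1$. Hence $K_{\rm sc}\le-1+\eta_0(\hn)\Pi$, where $\Pi$ projects on $m=0$. The difference of the potentials, $\Delta(r)=2\mathrm K_0(r)+\ln(r^2/4)-2\psi(1)$, obeys $|\Delta|\lesssim r$.

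For (A) it remains to show that $\Delta J_\eta$ has arbitrarily negative order. Expand $W^m\Delta$ in multiple commutators. The term without commutators obeys
\[
 \|\Delta W^mJ_\eta g\|\lesssim\|\nabla_kW^mJ_\eta g\|\lesssim\|g\|_s\quad\text{for every }s,
\]
because $\nabla_k$ supplies a factor $e^{-u/2}$. Off the diagonal $\Delta$ has the kernel $-1/\pi x^2(1+x^2)$, with $x=|k-k'|$, and $|W(k)-W(k')|^m\lesssim x\la k'\ra^{-1/2}$ for $m\ge1$. So each commutator is a bounded operator times $\la k\ra^{-1/2}$, and (A) follows.

Condition (C) follows from Schur's test, with the trial function $1/|k|$, for the kernels $|\ln(k^2/k'^2)|^m/(k-k')^2$, $m\ge1$.

For (B) take a smooth partition $h_0(r)^2+h_1(r)^2=1$. Here $h_0=1$ near $r=0$, and $h_0$ is supported in a disc on which $|\Delta|\le1/2$. The commutators $[h_i,\Omega_q]$ are compact, since the derivatives of $\Omega_q$ vanish at infinity. So, up to compact terms,
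\[
 K=\sum_ih_i\,(2\mathrm K_0-\Omega_q)\,h_i .
\]
On the support of $h_1$ the potential is bounded and vanishes at infinity, so it is compact relative to $\Omega_q$. That term is therefore at most $-h_1^2/4$ plus a compact operator. The function $(\ln k^2-\Omega_q)_+$ is bounded and vanishes at infinity. So the other term is at most $h_0(K_{\rm sc}+\frac12)h_0$ plus a compact operator. Altogether
\[
 K\le-\tfrac14+h_0\,\eta_0(\hn)\Pi\,h_0+\text{compact}.
\]
Here $h_0$ may be replaced by $\theta$. Indeed, $h_0(1-\theta)$ is Hilbert--Schmidt, and so is $(1-h_0)\theta\eta_0(\hn)\Pi$, because $|1-h_0|\lesssim r$. This proves (B).

\medskip
\noindent\emph{The NLO kernel.} Let $\chi_1(\nu)$ be the even part of $\frac14\delta(\frac12+i\nu)$, where $\delta(\gamma)$ is the function in Eq.~(14) of Fadin and Lipatov \cite{fl}. The odd part, $\frac i2b\chi_0'(\nu)$, is exactly what the ordering $\sqrt{\ab}\,\chi_0(\hn)\sqrt{\ab}$ produces. So (A) reproduces their kernel at large $u$. To any of the models above we may add
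\[
 K_1=J\sqrt{\ab}\,\chi_1(\hn)\sqrt{\ab}\,J^* .
\]
All derivatives of $\chi_1$ are square integrable, so \eqref{mom} holds for it, and (A) and (C) follow as before. At large $\nu$ we have $\chi_1\simeq-\frac b2\chi_0^2<0$. So $K_1$ is bounded above by a compact operator, and (B) persists.

At $\gamma_0=\frac12+i\nu_0$ the terms containing $\chi_0$ drop out, leaving
\begin{align}
 4\chi_1(\nu_0)={}&6\zeta_3+2\,\mathrm{Re}\,\psi''(\gamma_0)+\frac{\pi^3}{\cosh\pi\nu_0}
 -8\,\mathrm{Re}\sum_{m\ge0}(-1)^m\frac{\psi(m+1+\gamma_0)-\psi(1)}{(m+\gamma_0)^2}\nonumber\\
 &-\frac{\pi^2\sinh\pi\nu_0}{2\nu_0\cosh^2\pi\nu_0}
 \Big[3+\Big(1+\frac{n_f}{N_c^3}\Big)\frac{11+12\nu_0^2}{16(1+\nu_0^2)}\Big],\label{chi1}
\end{align}
where $\zeta_3=\sum_{m\ge1}m^{-3}$. The series for $\psi$ give $\nu_0\simeq0.6375$, $\chi_0'(\nu_0)\simeq-3.78$ and $\int_0^{\nu_0}\chi_0\,d\nu\simeq0.963$. For $N_c=3$ the five terms of \eqref{chi1} are approximately $7.21$, $6.16$, $8.22$, $-1.98$ and $-7.33-0.052\,n_f$. With $b=(33-2n_f)/36$ and $b_1=(153-19n_f)/(198-12n_f)$ we find
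\[
\begin{array}{c|ccc}
 n_f&0&3&6\\ \hline
 \omega_0&0.334&0.409&0.525\\
 \kappa&-0.11&-0.18&-0.32
\end{array}
\]
The value of $\omega_0$ for $n_f=3$ agrees with the semiclassical one quoted in \cite{lls}.

A change of the renormalization scale or scheme leaves $b$ and $b_1$ fixed and adds a multiple of $\chi_0$ to $\chi_1$. A change of the energy scale adds a multiple of $\chi_0\chi_0'$ \cite{fl}. Both additions vanish at $\nu_0$, so the expression \eqref{kappa} for $\kappa$ is invariant. Terms $\ab^2\chi_2(\hn)$ and higher in $K$ have order $-2$. As long as they respect (B) and (C), they can change only $C$ in \eqref{main}.

\section{Regge phenomenology with \Pn}

\noindent\emph{Vertices.} Let $r(f^{(1)},\dots,f^{(m)})$ be a multilinear form, bounded on $\cH_{-3/4}$ in each argument. This includes the overlap integrals of \cite{kan}, whose kernels fall exponentially in each $u_i$. By \eqref{wave}, when all $n_i\to\infty$ at arbitrary relative rates,
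\begin{equation}\label{vert}
 r_{n_1\dots n_m}=\frac{\omega_0^{m/2}}{n_1\cdots n_m}\,\big[r(\Phi,\dots,\Phi)+o(1)\big].
\end{equation}
Each $\Phi$ is taken at the momentum transfer of its own leg. So all the vertices of a given type between high states reduce to a single overlap integral.

For $m=1$ this proves the semiclassical $n^{-2}$ law of \cite{klr} for the residues. For $m=3$ it replaces the estimate $(n_1n_2n_3)^{-1/2}$ of \cite{kan} by $(n_1n_2n_3)^{-1}$. The difference comes from the weight $W\sim u$ in the normalization \eqref{eq}, as was noticed for the residues in \cite{klr}.

\medskip
\noindent\emph{Slopes.} Suppose that (A)--(C) hold at each $t$, and that $K(t)-K(0)$ is continuously differentiable as an operator from $\cH_{-3/4}$ to $\cH_{5/4}$. This is true for massive gluons, up to and including $t=0$. Indeed, at a fixed direction of $q$, both $\Omega_q$ and $K_c$ are smooth and even in $q$. Their $q$-derivatives are $O(\la k\ra^{-1})$ and $O(\la k\ra^{-2}\la k'\ra^{-2})$ respectively.

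For a simple level, first order perturbation theory gives $j_n'(t)=\la f_n,K'(t)f_n\ra$. Hence by \eqref{wave}
\begin{equation}\label{slope}
 n^2\,j_n'(t)\to\omega_0\,\la\Phi,K'(t)\Phi\ra .
\end{equation}
This proves the $n^{-2}$ law of \cite{kan} and gives its coefficient.

On any interval of $t$ where $\cN=0$ the convergence is locally uniform. To see this, let $t'\to t$ and $n\to\infty$ together. Then $\omega_n(t')\to0$, by the finiteness argument of Section 2. The eigenfunctions obey $H_\omega(t)f=(K(t')-K(t))f$, and for $\|f\|_{-3/4}=1$ the right side tends to zero in $\cH_{5/4}$. So \eqref{lim} and \eqref{star} apply, and give simplicity and \eqref{wave} as before. We may therefore differentiate \eqref{main}:
\[
 C'(t)=-\la\Phi,K'(t)\Phi\ra .
\]
One function $C(t)$ thus governs the intercepts and the slopes of all high trajectories.

\medskip
\noindent\emph{Virtualities.} Define the mean virtuality by $\la u\ra_n=\|f_n\|_1^2/b$. From \eqref{norm} with $s=1$ and $s=1/2$,
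\[
 \frac{\la u\ra_n}{n}\to\pi\int_0^{\nu_0}\chi_0^2\,d\nu\Big/\Big(\int_0^{\nu_0}\chi_0\,d\nu\Big)^2 .
\]
This limit does not depend on the infrared region or on $b$.

\medskip
\noindent\emph{Fits.} In \cite{klrs} the infrared phases of twenty levels are derived from the ansatz $\omega_n=A/(n+B)$. By \eqref{main}, no kernel obeying (A)--(C) with $\kappa\ne0$ has this spectrum at large $n$, whatever its soft part. Over a finite range much of the logarithm can be absorbed in $A$ and $B$, so this does not conflict with the quality of such fits. The ansatz $\omega_0/(n+\kappa\ln n+C)$ has the correct asymptotics, and it has one free parameter instead of two.

\section*{Conclusion}

We have separated the universal part of the \Pn\ spectrum from the part that depends on confinement. The terms $n$ and $\kappa\ln n$ in $\omega_0/(j_n-1)$ are fixed by the first two orders of perturbation theory. Everything else enters at large $n$ through the function $C(t)$ and the solution $\Phi$ at $j=1$, which also determines the slopes and the soft vertices.

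The results are asymptotic and give no error bound for the first few poles. Conditions (A)--(C) have been proved for the kernels of Section 5; for full QCD they remain assumptions. They exclude pomeron loops and multigluon channels whose own singularities reach $j=1$. Within these limits, the high components of the pomeron bring only one new function for the trajectories, and one for each type of soft vertex, into the reggeon field theory proposed in \cite{kan}.

\end{document}
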